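\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[hmargin=1.9cm,vmargin=2.5cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corol}[definition]{Corollary}
\newtheorem{rem}[definition]{Remark}
\newtheorem{prop}[definition]{Proposition}
\newenvironment{proof}[1][]{\par\medskip\noindent{\bfseries Proof #1}\par}{\hfill$\checkmark$\par\medskip}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\tm{t_{\mathrm{mix}}}
\def\fr{\mathrm{fr}}
\def\rec{\mathrm{rec}}
\def\ii#1#2{\llbracket #1,#2\rrbracket}

\begin{document}
\begin{center}
{\LARGE Fronts and cutoff for the upper triangular matrix walk}

\bigskip

{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
The upper triangular matrix walk adds to each row of an $n\times n$ unipotent matrix, at rate one, a uniform multiple of the adjacent row. Each column is an East process, whose front has a speed $v$. Ganguly and Martinelli asked whether the whole matrix mixes at time $n/v$, and whether it exhibits cutoff. Over any fixed prime field, we answer the first question in the negative: mixing takes time at least $(1+c)n/v$ for some $c>0$. We also prove cutoff as $n\to\infty$ outside a set of integers of density zero. Cutoff was previously known only for the projection on a bounded or logarithmic number of columns.
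\end{abstract}

Keywords: Cutoff, East model, front, random walk on a group, unitriangular matrices.

\section{Introduction}

The upper triangular matrix walk is a random walk on the group of $n\times n$ unipotent triangular matrices over $\F_q$. At rate one, each row receives a uniformly chosen multiple of the adjacent row. Within a column, an entry is refreshed only if its neighbour is nonzero, so the pattern of nonzero entries is an East process \cite{AD}. The walk thus consists of $n$ kinetically constrained processes driven by the same clocks. Its spectral gap was estimated in \cite{Stong}. Its mixing time is of order $n$, as shown in \cite{CP} for very large $q$ and by Peres and Sly \cite{PS} for fixed $q$ (see \cite{NS,HHS} for related walks on nilpotent groups).

A single column is well understood. Blondel \cite{B} proved that the East process relaxes behind its front, and deduced without attractiveness that the process seen from the front is ergodic and that the front has a speed $v$. Ganguly, Lubetzky and Martinelli \cite{GLM} made this quantitative and obtained cutoff at time $n/v$. Ganguly and Martinelli \cite{GM} extended the cutoff, at the same time, to a number of columns growing at most logarithmically. For the whole matrix they asked two questions \cite[Section 2.2]{GM}. Is $\limsup\tm(n)/n$ equal to $1/v$? Is there cutoff? Their simulations suggested a negative answer to the first one. To our knowledge, both have remained open.

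\medskip

We settle the first question: $\liminf\tm(n)/n>1/v$ (Theorem~\ref{th:speed}). For the second, we prove that there is cutoff along a set of sizes $n$ of density one (Theorem~\ref{th:cutoff}). Both results hold for every fixed prime $q$. We do not remove the exceptional sizes, so the second answer is not complete. What is missing is a continuity property of $\tm(n)$ in $n$ (Remark~\ref{rem:all}). We do not identify the cutoff time either.

\subsection*{Guide to the proofs}

Two ideas are at work. The first, from \cite{B}, is that relaxation behind the front makes the motion of the front insensitive to the initial configuration. It implies that the front of every vector is, up to a bounded error, $vt$ plus a martingale. We deduce in Section~\ref{sec:speed} that fronts driven by the same clocks cannot stay together, so that the slower ones lag far behind $vt$. As in the law of large numbers of \cite{B}, we then cut time into pieces and restart behind the front after each piece. Here a restart discards a bounded number of dimensions, and the outcome is a bound on the rank of a corner of the matrix. This statistic is the one simulated in \cite{GM}, and its subadditivity parallels the minimal cut picture for entanglement in random circuits \cite{NRVH}.

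\medskip

The second idea is to use the orientation of the dynamics and condition on everything that happens on one side of a bond. As observed in \cite{PS}, the next column is then uniform on a subspace. To prove cutoff we follow the log-likelihood of the matrix with respect to the uniform measure. If the total variation distance is not close to one, the log-likelihood is $o(n^2)$ (Section~\ref{sec:prelim}). The spectral gap concludes only when it is $o(n)$. Theorem~\ref{th:key}, our main technical result, passes from one bound to the other at the price of shrinking the matrix slightly.

Its proof is by contradiction. If some row is biased, we can read from the matrix, with a little extra information, a space of $r\geq1$ vectors whose fronts never leave the interval under study. We arrange that no column is biased by much more than $r$ symbols. Now slide the interval to the right. Each new row annihilates our space, which is worth $r$ symbols, and each column lost costs at most about $r$. Losing the column where one of the vectors starts is cheap as well. Otherwise the columns further left would supply many copies of that vector, and the log-likelihood would be too large. The space would therefore remain visible after the interval has left its support, which is absurd.

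\section{Model}
\subsection{Setting and notation}

Fix a prime $q$ and write $\F=\F_q$. Logarithms are in base $q$. We list rows and columns in reverse order, so that matrices are lower triangular and fronts move to the right.

The \emph{bond} $x\in\Z$ joins the sites $x$ and $x+1$. Each bond has an independent Poisson clock of rate one, whose rings carry independent uniform marks in $\F$. We call $\omega$ this collection. A ring of bond $x$ with mark $a$ acts on $u\in\F^\Z$ by $u_{x+1}\leftarrow u_{x+1}+au_x$. Let $X(t)$ be the linear map obtained between times $0$ and $t$. It is almost surely block diagonal with finite blocks, separated by the bonds which have not rung.

For an interval $I$ of $n$ sites, the restriction $X_I(t)$ to $I\times I$ is the matrix walk of size $n$. It is reversible for the uniform measure. Let $d_n(t)$ be its total variation distance to this measure, and $\tm(n,\varepsilon)=\inf\{t: d_n(t)\leq\varepsilon\}$. Both are nondecreasing in $n$.

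There are two symmetries. Reversing time and negating the marks shows that $X(t)^{-1}$ has the law of $X(t)$. Reversing both time and space exchanges rows and columns; we call this the \emph{mirror} symmetry.

If $u\neq0$ has support bounded above, its \emph{front} is $\fr(u)=\max\{x:u_x\neq0\}$. The nonzero entries of $X(t)u$ are the facilitating sites of an East process, with equilibrium density $1-1/q$.

\medskip

On any finite set, $\pi$ denotes the uniform probability. A \emph{test} is a function $T\geq0$ with $\pi(T)\leq1$. For a random element $D$ of the set, the \emph{likelihood} $L(D)$ is the density of its law with respect to $\pi$, evaluated at $D$. For any test $T$, any set $\mathcal S$ and any real $b$,
\begin{equation}\label{eq:markov}
\P\big(T(D)\geq q^bL(D)\big)\leq q^{-b},\qquad
\P\big(D\in\mathcal S,\ L(D)\leq q^b\big)\leq q^b\pi(\mathcal S).
\end{equation}
For a finite sequence $(Z_i)$ adapted to a filtration $(\mathcal F_i)$, Markov's inequality also gives
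\begin{equation}\label{eq:mart}
\P\Big(\sum_i Z_i>b+\sum_i\log\E\big[q^{Z_i}\,\big|\,\mathcal F_{i-1}\big]\Big)\leq q^{-b}.
\end{equation}
We write w.h.p.\ for ``with probability tending to one''.

\subsection{Known results}

\begin{prop}[{\cite[Section 3]{PS}}]\label{prop:PS}
There are $\lambda,C>0$ such that $d_n(t)\leq ne^{-\lambda(t-Cn)}$ for all $n,t$. In particular $\tm(n,\varepsilon)=O(n)$, and the spectral gap is at least $\lambda$.
\end{prop}

\begin{prop}[\cite{B,GLM}]\label{prop:front}
The East process seen from its front has a unique invariant measure $\nu$, and the front has a speed $v>0$. For some $a>0$, the law at time $t$ of the site just behind the front is within $O(e^{-t^a})$ of its law under $\nu$, uniformly in the initial configuration.
\end{prop}

The drift of the front is a function of that site, and its mean under $\nu$ is $v$. Integrating in time, we get a constant $C_0$ such that for all $t$ and all $u$ having a front,
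\begin{equation}\label{eq:drift}
\big|\E[\fr(X(t)u)]-\fr(u)-vt\big|\leq C_0 .
\end{equation}
Looking at the first column, we also see that $\tm(n,\varepsilon)\geq n/v-o(n)$ for every $\varepsilon\in(0,1)$.

\section{Preliminary results}\label{sec:prelim}

A \emph{square} $Q$ of side $\ell$ consists of $\ell$ consecutive bonds and a time interval of length $\ell$ with integer ends. Let $J(Q)$ be the number of rings of $Q$ on its first and last bonds, and let $\omega\setminus Q$ be $\omega$ with the rings of $Q$ erased. Call $f$ \emph{regular} if for every square $Q$,
\[
|f(\omega)-f(\omega\setminus Q)|\leq\ell(Q)+J(Q).
\]
The next lemma adapts the martingale argument of Aizenman and Wehr \cite{AW}.

\begin{lemma}\label{lem:AW}
Let $\sigma(\ell)$ be the supremum of $\mathrm{Var}(f)/\ell^2$ over the regular functions of the rings in a square of side $\ell$. Then $\sigma(2^k)\to0$.
\end{lemma}

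\begin{proof}
Such a function satisfies $|f-f(\emptyset)|\leq\ell+J$, so that $\E[(f-\E f)^4]=O(\ell^4)$. Cut a square of side $K\ell$ into $K^2$ squares of side $\ell$, and reveal them one by one. Given the past, each increment of the Doob martingale of a regular function is a regular function of the square being revealed. Hence $\sigma(K\ell)\leq\sigma(\ell)$, and $\sigma(2^k)$ decreases to a limit $\sigma$.

Assume $\sigma>0$. Take $K=\ell=2^k$ and a regular $f$ on the large square with $\mathrm{Var}(f/\ell^2)\to\sigma$. For the martingale of $f/\ell^2$, the sum of the conditional variances is at most $\sigma(\ell)=\sigma+o(1)$ and has mean $\sigma+o(1)$. It thus tends to $\sigma$ in probability. The fourth moments of the increments sum to $O(K^{-2})$. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, $(f-\E f)/\ell^2$ tends to a Gaussian law of variance $\sigma$. This is impossible, since $|f-\E f|\leq7\ell^2$ w.h.p.
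\end{proof}

\begin{corol}\label{cor:macro}
Let $N\to\infty$ along a sequence, with $t=O(N)$ and $d_N(t)$ bounded away from $1$. For every $\zeta>0$, w.h.p.\ $\log L(X_{\ii1N}(t))<\zeta N^2$.
\end{corol}

\begin{proof}
Let $\mathcal S=\{L\geq q^{\zeta N^2}\}$, so that $\pi(\mathcal S)\leq q^{-\zeta N^2}$. Assume that $\P(X_{\ii1N}(t)\in\mathcal S)$ is bounded below along a subsequence, and set $f=\min_{Y\in\mathcal S}\mathrm{rank}(X_{\ii1N}(t)-Y)$.

Erasing one ring changes the walk by a matrix of rank at most one. Once the rings on the two extreme bonds of $Q$ are erased, the sites between these bonds are isolated during the time interval of $Q$. Erasing the rest of $Q$ is then a change of rank at most $\ell(Q)$. So $f$ is regular, and $\mathrm{Var}(f)=o(N^2)$ by Lemma~\ref{lem:AW}.

As $\P(f=0)$ is bounded below, $f\leq\zeta N/4$ w.h.p. There are at most $q^{2kN}$ matrices of rank at most $k$, so this event has probability at most $q^{-\zeta N^2/2}$ under $\pi$. Hence $d_N(t)\to1$, a contradiction.
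\end{proof}

\section{Blocked fronts}\label{sec:key}

This section is devoted to the following result.

\begin{theorem}\label{th:key}
Fix $\delta\in(0,1)$. Let $n\to\infty$ along a sequence, $t=t(n)$ and $N=\lceil(1+\delta)n\rceil$. Assume that for every $\zeta>0$, w.h.p.\ $\log L(X_{\ii1N}(t))\leq\zeta n^2$. Then for every $\zeta>0$, w.h.p.
\[
\log L(X_{\ii1n}(t))\leq\zeta n .
\]
\end{theorem}

Write $X=X(t)$ and $\Lambda=\ii1n$. We fix $\epsilon\in(0,\delta/12)$ and prove the bound with $\zeta=2\epsilon$. Choose $\eta>0$ and then $\kappa\in(0,\epsilon/2)$ so small that
\begin{equation}\label{eq:constants}
q^{-\kappa}>1-\eta,\qquad 1-\sqrt{5\eta}\,q^{\kappa/2}\geq q^{-\epsilon/4}.
\end{equation}
Constants may depend on $q,\delta,\epsilon,\eta,\kappa$. For a sequence $h=h(n)\to\infty$ with $h\leq\log n$, set
\[
n_k=\lceil n/h^k\rceil,\qquad M=n_7,\qquad R=n_8 .
\]
We take $h$ growing so slowly that $\log L(X_{\ii1N})\leq M^2$ w.h.p.

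We use the hypothesis through counting. An interval is \emph{short} if it lies in $[-3n,3n]$ and has at most $(1+\delta/2)n$ sites. A \emph{description} of $X_I$ is a string over $\F$ from which $X_I$ is recovered by a rule fixed in advance. It \emph{saves} $b$ if it is shorter by $b$ than the list of the entries below the diagonal. Entries that a description does not mention are written out in full. The matrices having a description that saves at least $b$ have $\pi$-measure $O(q^{-b})$. A bounded number of intervals of $N$ sites suffices to contain every short interval. So by translation invariance and \eqref{eq:markov}, for any given rule, w.h.p.
\begin{equation}\label{eq:nosave}
\text{no $X_I$ with $I$ short has a description that saves $2M^2$ or more.}
\end{equation}
We use the rules of Lemmas~\ref{lem:tail}, \ref{lem:count} and \ref{lem:sudden}, and their mirror images.

\subsection{Sources, sinks and probes}

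Let $\mathcal A_x$ be the space of $\F$-valued functions on the rings of bond $x$ before time $t$. The marks form an element $a_x\in\mathcal A_x$.

A \emph{source} at bond $x$ with coefficients $\alpha\in\mathcal A_x$ adds $\alpha(\tau)$ to site $x+1$ at each ring $\tau$ of $x$. Starting from zero and using $\omega$ on the bonds to the right of $x$, it creates a trajectory $u^\alpha$ on the sites $>x$. A \emph{sink} at a bond $y>x$ with coefficients $\beta\in\mathcal A_y$ is paired with this source by
\[
\langle\alpha,\beta\rangle=\sum_{\tau\text{ ring of }y}\beta(\tau)\,u^\alpha_y(\tau).
\]
Each bond $x$ is a \emph{true} source and a \emph{true} sink, with coefficients $a_x$. We have $X_{y+1,x}=\langle a_x,a_y\rangle$ for $x<y$, and $X_{x+1,x}=\sum_\tau a_x(\tau)$.

A \emph{probe} is an additional source or sink at a bond inside $\Lambda$. It does not alter the dynamics. Its bond and its type form its \emph{slot}. We give each slot a pool of $n^7$ probes with independent uniform coefficients. A \emph{list} is a deterministic sequence of distinct elements of the pools.

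Given a list, consider its probes and the true sources and sinks inside $\Lambda$. The \emph{data} $D$ consist of the sum of the coefficients of each of them, and of all their pairings. Thus $D$ is $X_\Lambda$ together with $O(n)$ entries per probe. We define $D^+$ in the same way on the interval $\Lambda^+$ obtained by adding $\lfloor\delta n/8\rfloor$ sites on each side of $\Lambda$.

The \emph{record} of a source consists of the sum of its coefficients and of its pairings with the sinks to its right. It equals $\rec(\alpha)$, where the linear map $\rec:\mathcal A_x\to\F^p$ is the same for all sources at $x$. This map does not depend on the marks of the bonds $\leq x$. Records of sinks are defined likewise. Our lists have $O(M)$ probes, so $p\leq2n$. We write $\P_\alpha,\E_\alpha$ for the average over a uniform $\alpha$, everything else being fixed.

Orientation gives the following fact. For $x'<x$, let $\alpha^{x'}\in\mathcal A_x$ be what the true source $x'$ sends through bond $x$, namely $\alpha^{x'}(\tau)=a_x(\tau)u_x^{a_{x'}}(\tau)$. On the sites $>x$, this true source creates the same trajectory as a source at $x$ with coefficients $\alpha^{x'}$. In particular,
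\begin{equation}\label{eq:orient}
\rec(\alpha^{x'})\text{ is a part of the record of the true source }x'.
\end{equation}
The vectors $\alpha^{x'}$ need not be uniform. A few probes correct this.

\begin{lemma}\label{lem:average}
Let $G:\mathcal A_x\to[0,B]$ have mean $\mu>0$, and let $\gamma_1,\dots,\gamma_m$ be independent and uniform in $\mathcal A_x$. For any fixed $\alpha$, the average of $G(\alpha+\gamma_1+\lambda_2\gamma_2+\dots+\lambda_m\gamma_m)$ over $\lambda_2,\dots,\lambda_m\in\F$ is at least $(1-1/n)\mu$, except with probability at most $n^2Bq^{1-m}/\mu$.
\end{lemma}

\begin{proof}
The $q^{m-1}$ arguments are uniform and pairwise independent, and $\mathrm{Var}(G)\leq B\mu$. Apply Chebyshev's inequality.
\end{proof}

If $\theta$ is a test on records, let $\bar\theta(w)$ be the average of $\theta(w+\rec(\gamma_1+\lambda_2\gamma_2+\dots+\lambda_m\gamma_m))$ over the $\lambda_i$. It is again a test, determined by $\theta$ and the records of the $\gamma_i$.

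\begin{lemma}\label{lem:tail}
Fix $C_1$, and a deterministic family of at most $q^{C_1Mn}$ triples. Each consists of a list of at most $C_1M$ probes, a slot, and a map sending $D^+$ to a test $\theta$ on the records of this slot. There are $c_2,C_2>0$ such that w.h.p., for all triples and all integers $b\geq C_2M$,
\[
\P_\alpha\big(\theta(\rec(\alpha))\geq q^b\big)\leq q^{-c_2b}.
\]
\end{lemma}

\begin{proof}
Assume that the bound fails, say for a source slot. Then $b\leq2n$. Consider the $\lfloor\delta n/8\rfloor$ sites $x'$ just left of $\Lambda^+$, and let $m=\lceil2c_2b\rceil$. By Lemma~\ref{lem:average} for an indicator function, there exist $\gamma_1,\dots,\gamma_m$ such that each $\alpha^{x'}$, shifted by a suitable combination of the $\gamma_i$, has its record in $\{\theta\geq q^b\}$. This set has at most $q^{p-b}$ elements.

Write down the triple, $b$, the entries of $D^+$ that involve probes, and the records of the $\gamma_i$. This takes $O((M+m)n)$ symbols. For each $x'$, give the shift and the shifted record, in $m+p-b$ symbols. By \eqref{eq:orient}, they determine $p-O(M)$ entries of column $x'$. We save at least
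\[
\lfloor\delta n/8\rfloor\,(b-m-O(M))-O((M+m)n).
\]
This exceeds $\delta nb/20$ if $c_2$ is small and $C_2$ large, contrary to \eqref{eq:nosave}.
\end{proof}

\subsection{Measuring the bias of a row or a column}

\begin{definition}
A \emph{certificate} consists of a list, a slot, and a deterministic map sending $D$ to a complex function $\varphi$ on the records of the slot, with $\pi(|\varphi|^2)\leq1$. Its \emph{score} is the random variable
\[
\rho=2\log\big|\E_\alpha[\varphi(\rec(\alpha))]\big| .
\]
\end{definition}

Let $\theta_x$ be the conditional density of column $x$ of $X_\Lambda$ given the columns to its right, so that $L(X_\Lambda)=\prod_x\theta_x(\rec(a_x))$. The \emph{root} at $x$ is the certificate with empty list, source slot $x$ and $\varphi=(\theta_x\wedge q^{2M})^{1/2}$.

Condition on the ring times and on the marks to the right of $x$. The score of this root is then known, and $a_x$ is uniform. If the score is less than $\epsilon$, the event $\theta_x(\rec(a_x))>q^{2M}$ has probability at most $q^{\epsilon/2-M}$. Apply \eqref{eq:mart} to the variables $\log\varphi(\rec(a_x))$ with $b=\epsilon n/2$. We find that, outside an event of vanishing probability, $\log L(X_\Lambda)\leq2\epsilon n$ whenever all roots have score less than $\epsilon$. So it is enough to prove that
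\begin{equation}\label{eq:goal}
\text{w.h.p., every root has score less than }\epsilon .
\end{equation}

We only consider the certificates obtained from the roots by five operations (O1)--(O5) and their mirror images. Each operation is defined where it is needed, in terms of the certificate it acts on, and has a positive integer \emph{cost}. The \emph{size} of a certificate is one plus the total cost of its construction. Whenever an operation would give an undefined function, or one with $\pi(|\varphi|^2)>1$, we use $\varphi=0$. Two properties will be evident from the definitions:
\begin{itemize}
\item a certificate admits $q^{O(Mj)}$ operations of cost $j$, and each adds at most $j$ probes;
\item the new function is bounded by $\max(q^M,C\|\varphi\|_\infty)$.
\end{itemize}
Hence there are $q^{O(Mm)}$ certificates of size at most $m$, and those of size at most $M$ satisfy $\|\varphi\|_\infty\leq q^{O(M)}$.

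Three times below, we need to find in the pools new probes that realize some event. The event concerns at most $n$ new probes and is specified by $\omega$ and the probes of a certificate. It belongs to a deterministic collection of $q^{O(n^2)}$ possibilities. The pools contain $n^5$ disjoint tuples of unused probes. By a union bound, w.h.p.
\begin{equation}\label{eq:pool}
\text{each such event of conditional probability at least $n^{-2}$ is realized by some tuple.}
\end{equation}

\begin{prop}\label{prop:apriori}
W.h.p., every certificate of size at most $M$ has score at most $R$.
\end{prop}

\begin{proof}
\noindent\textbf{Step 1: Probes add little likelihood.}
Fix $C_1$. For a list of at most $C_1M$ probes, $L(D^+)$ is the product of $L(X_{\Lambda^+})$ and of the conditional densities $\theta_i$ of the successive records. The first factor is a test of an interval of $N$ sites, so it is at most $q^{2M^2}$ w.h.p., by \eqref{eq:markov}. Lemma~\ref{lem:tail} gives $\E_\alpha[\theta_i^{c_2/2}]\leq q^{O(M)}$. Apply \eqref{eq:mart} with $Z_i=\frac{c_2}2\log\theta_i$ and $b=M^2$. There are only $n^{O(M)}$ lists, so w.h.p.\ all of them satisfy $\log L(D^+)\leq O(M^2)$.

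\noindent\textbf{Step 2: A bias is repeated in the further columns.}
Take a certificate of size at most $M$ and score $\rho>0$, say with a source slot. The test $\theta=|\varphi|^2$ is bounded by $q^{O(M)}$, and $\E_\alpha[\theta(\rec(\alpha))]\geq q^\rho$. By Lemma~\ref{lem:average} and \eqref{eq:pool}, we can add $O(M)$ probes so that $\bar\theta(\rec(\alpha^{x'}))\geq(1-1/n)q^\rho$ for all $x'\in\Lambda^+$ to the left of $\Lambda$. By \eqref{eq:orient}, the arguments $\rec(\alpha^{x'})$ are disjoint sets of entries of $D^+$, none of which is in $D$. So
\[
T=\prod_{x'}\bar\theta(\rec(\alpha^{x'}))
\]
is a test of $D^+$. There are $q^{O(M^2)}$ tests of this form. By \eqref{eq:markov} and Step 1, w.h.p.\ all are at most $q^{O(M^2)}$. Thus $\rho=O(M^2/n)=o(R)$.
\end{proof}

To prove \eqref{eq:goal}, we assume from now on that some root has score at least $\epsilon$. We will reach a contradiction after discarding events of vanishing probability.

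Among the certificates of size at most $M$, take one that maximizes $\rho-\kappa\cdot\mathrm{size}$. Call it \emph{optimal}, and let $\rho^*$ be its score. Comparing with the root, we get $\epsilon\leq\rho^*\leq R$, and its size is at most $\rho^*/\kappa=o(M)$. Therefore
\begin{equation}\label{eq:opt}
\text{an operation of cost $j\leq M/2$ on the optimal certificate gives a score at most }\rho^*+\kappa j .
\end{equation}
By the mirror symmetry, we may assume that its slot is a sink, at a bond $y$.

\subsection{Reading blocked fronts from the data}

A linear combination of sources at bonds $<n$ is \emph{blocked} if the corresponding combination of trajectories vanishes at site $n$ at every ring of bond $n$. Its front then never leaves $\Lambda$. A subspace is blocked if all its elements are.

The coordinates of a record at the sink slot $y$ are indexed by the sources to the left of $y$, except for the sum of the coefficients. We assign this last coordinate to the true source $y$. Let
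\[
K=\{u\in\F^p: u\cdot\rec(\beta)=0\text{ for all }\beta\in\mathcal A_y\}.
\]
A combination $u\in K$ sends nothing through bond $y$, so $K$ is blocked. With the Fourier expansion $\varphi(w)=\sum_u\hat\varphi(u)e^{2i\pi u\cdot w/q}$, we have
\begin{equation}\label{eq:fourier}
\E_\alpha[\varphi(\rec(\alpha))]=\sum_{u\in K}\hat\varphi(u).
\end{equation}

To each $\varphi$ with $\pi(|\varphi|^2)\leq1$ we attach, once and for all, $n^3$ sequences of $M$ vectors of $\F^p$. We require that for every subspace $K'$ of $\F^p$, one of the sequences has the following property: the span $V$ of its terms lying in $K'$ satisfies
\begin{equation}\label{eq:seq}
\dim V\geq\eta M/2\qquad\text{or}\qquad\sum_{u\in K'\setminus V}|\hat\varphi(u)|^2\leq\eta .
\end{equation}
To see that this is possible when $\varphi\neq0$, draw the terms independently with law proportional to $|\hat\varphi|^2$. As long as the second inequality fails, each draw enlarges $V$ with probability at least $\eta$. So a sequence suits $K'$ with probability at least $1/2$, while there are at most $q^{4n^2}$ subspaces $K'$.

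\begin{definition}
A \emph{decoder} consists of a certificate, the index of one sequence, a subset of $\ii1M$ and an integer $r\leq M$. Its output $V=V(D)$ is the span of the chosen terms if this span has dimension $r$, and $\{0\}$ otherwise.
\end{definition}

\begin{prop}\label{prop:decode}
The optimal certificate has a decoder whose output is blocked and has dimension $r$, where $1\leq r\leq 2R$ and $\rho^*\leq r+\epsilon/2$.
\end{prop}

\begin{proof}
We use three operations of cost one.
\begin{itemize}
\item[(O1)] Add a probe $\gamma$ at the same slot, average $\varphi$ over the translations by $\F\,\rec(\gamma)$, and multiply by $(1-\eta)^{-1/2}$.
\item[(O2)] Choose a decoder and replace $\varphi$ by $q^{\dim V/2}\mathbf 1_{V^\perp}$.
\item[(O3)] Choose a decoder, remove from $\varphi$ the frequencies in $V$, and multiply by $(5\eta)^{-1/2}$.
\end{itemize}
The part removed in (O3) is an average of translates of $\varphi$, so it is bounded by $\|\varphi\|_\infty$.

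Let $\sigma=\sum_{u\notin K}|\hat\varphi(u)|^2$. The averaging in (O1) preserves \eqref{eq:fourier}, and removes each frequency outside $K$ with probability $1-1/q$. It thus lowers $\pi(|\varphi|^2)$ by at least $\sigma/4$ with probability at least $1/3$. If $\sigma\geq4\eta$, then by \eqref{eq:pool} some operation (O1) raises the score by $-\log(1-\eta)>\kappa$. This contradicts \eqref{eq:opt}, so $\sigma<4\eta$.

Take $V\subset K$ given by \eqref{eq:seq} with $K'=K$, and let $r=\dim V$. Operation (O2) gives the score $r$, so $r\leq\rho^*+\kappa\leq2R$. Hence the second alternative of \eqref{eq:seq} holds, and $\sum_{u\notin V}|\hat\varphi(u)|^2\leq5\eta$. By the Cauchy--Schwarz inequality, and by \eqref{eq:opt} for (O3),
\[
q^{\rho^*/2}\leq\Big|\sum_{u\in V}\hat\varphi(u)\Big|+\Big|\sum_{u\in K\setminus V}\hat\varphi(u)\Big|\leq q^{r/2}+\sqrt{5\eta}\,q^{(\rho^*+\kappa)/2}.
\]
By \eqref{eq:constants}, $r\geq\rho^*-\epsilon/2>0$.
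\end{proof}

Call a decoder \emph{small} if $1\leq r\leq2R$ and its certificate has a sink slot and size at most $2r/\kappa$. The decoder just found is small. For each $r$ there are $q^{O(Mr)}$ small decoders, and each has $O(R)$ probes.

\subsection{Removing the sources one by one}

Fix a decoder with a sink slot. Number its sources, true ones and probes, from right to left by $s=1,\dots,S$, breaking ties in a fixed way. Source $s$ has bond $x_s$ and coefficients $\alpha_s$. We view $V(D)$ as a subspace of $\F^S$, and $\F^s$ as the span of the first $s$ sources.

Let $\mathcal F_s$ be generated by the ring times, the sink probes of the list and $\alpha_1,\dots,\alpha_s$. Given $\mathcal F_{s-1}$, the map $\rec$ of source $s$ is known and $\alpha_s$ is uniform. Whether a subspace of $\F^s$ is blocked is $\mathcal F_s$-measurable. Let $D_s$ consist of the coefficient sums of the sink probes and the records of the first $s$ sources, so that $D_S=D$. For a subspace $E\subset\F^s$, define
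\begin{gather*}
L_s(E)=L(D_s)\,\P\big(E\subset V(D)\,\big|\,D_s\big),\\
\ell_s=\epsilon n+(1+3\epsilon)(S-s),\qquad \Phi_s(E)=\log L_s(E)+\ell_s\dim E .
\end{gather*}
These are deterministic functions of $D_s$, the probabilities being computed for the fixed decoder. One should think of $\Phi_s(E)$ as the saving allowed by a blocked space $E$, when the sources after $s$ have been traded for $\ell_s$ new rows. If $L_s(E)>0$, then $\dim E\leq r$. Call $E$ \emph{stable at $s$} if $L_s(E)>0$ and $\Phi_s(E)\geq\Phi_s(E'')$ for all $E''\subset E$. A similar maximality is used for families of sets in spread approximations \cite{KZ}.

For the decoder of Proposition~\ref{prop:decode}, set $V_S=V(D)$, and let $V_{s-1}$ maximize $\Phi_{s-1}$ among the subspaces of $V_s\cap\F^{s-1}$. Each $V_s$ is blocked and stable at $s$, and $V_0=\{0\}$. Put
\[
f_s=\Phi_s(V_s),\qquad k_s=\dim(V_s/V_{s-1}),\qquad\text{so that}\qquad\sum_sk_s=r .
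\]
Since $L(D_s)$ is a test of $D$, \eqref{eq:markov} and a union bound over small decoders give
\begin{equation}\label{eq:ends}
f_S=\log L(D)+\epsilon nr,\qquad f_s\leq\log L(D)+\ell_s\dim V_s+o(rn).
\end{equation}
Here and below, $o(rn)$ is uniform in all indices. In particular $f_0<f_S$. We are going to show that $f_0\geq f_S$.

\medskip

The next two lemmas hold w.h.p., for all small decoders and all $s$ simultaneously. They rely on three remarks.

First, $V(D)$ contains at most $q^{rj}$ extensions by $j$ dimensions of a given subspace $E''$, and none unless it contains $E''$. Summing over $E'\supset E''$ with $\dim(E'/E'')=j$, and in the second sum also over the record $w\in\F^p$ of source $s$, we get
\begin{equation}\label{eq:lists}
\sum_{E'}L_s(E')\leq q^{rj}L_s(E''),\qquad
\sum_{w,E'}L_s(E')\leq q^{p+rj}L_{s-1}(E'')\quad\text{if }E''\subset\F^{s-1}.
\end{equation}

Second, let $B$ be a blocked space of combinations of true sources and $m$ other sources. A true sink at a bond $\geq n$ annihilates $B$. So once $B$ and the pairings of this sink with the $m$ other sources are known, we save at least $\dim B-m$ symbols on the corresponding row of $X$.

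Third, $S-s=x_s+O(R)$. Hence $\ii{x_s-n_2}{n+\lceil\ell_s+\epsilon n\rceil}$ has at most $(1+5\epsilon+o(1))n$ sites and is short. Both descriptions below concern this interval.

\begin{lemma}\label{lem:count}
Let $E\subset\F^s$ be blocked and $k\geq1$. At most $q^{n_5k}$ blocked spaces $E'\supset E$ are stable at $s$ and satisfy $\dim(E'/E)=k$.
\end{lemma}

\begin{proof}
We may assume $\dim E\leq r$. Start from $B=E$. As long as $\dim(B/E)<n_6$ and one of the spaces $E'$ satisfies
\[
j:=\dim\big((B+E')/B\big)\geq\frac{8n_6k}{\epsilon n},
\]
replace $B$ by $B+E'$. Given $B$, the space $E''=E'\cap B$ is described in $k\dim B\leq2n_6k\leq\epsilon nj/4$ symbols. By stability, $L_s(E')\geq q^{-\ell_sj}L_s(E'')$. So by \eqref{eq:lists}, $E'$ is one of at most $q^{(r+\ell_s)j}$ spaces determined by $E''$, $j$ and $D_s$. The whole step takes at most $(\ell_s+\epsilon n/2)j$ symbols.

Assume that we reach $\dim(B/E)\geq n_6$, and use the $\lceil\ell_s+\epsilon n\rceil$ rows after $n$. The decoder, $s$, $E$ and all the entries involving probes take $O(Mn)$ symbols. We save at least $\epsilon nn_6/2-O(Mn)$, contrary to \eqref{eq:nosave}.

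So the procedure stops earlier, with $\dim B\leq2n_6$. Every $E'$ is then spanned by $E$, at most $k$ vectors of $B$, and fewer than $8n_6k/(\epsilon n)$ vectors of $\F^s$. This leaves $q^{O(n_6k)}$ possibilities.
\end{proof}

Let $E\subset\F^{s-1}$ be blocked, with $L_{s-1}(E)>0$. Call $\alpha$ \emph{sudden} for $(s,E)$ if, when $\alpha_s$ is replaced by $\alpha$, there is a blocked $E'$ with $E\subsetneq E'\subset\F^s$ such that
\begin{equation}\label{eq:sudden}
\Phi_s(E')\geq\Phi_{s-1}(E'')+n_1\dim(E'/E)\qquad\text{for all }E''\subset E'\cap\F^{s-1}.
\end{equation}

\begin{lemma}\label{lem:sudden}
For every such $E$, $\P_\alpha(\alpha\text{ is sudden for }(s,E))\leq q^{-n_4}$.
\end{lemma}

\begin{proof}
Assume the contrary, and let $x=x_s$. By Lemma~\ref{lem:average}, there are $2n_4$ vectors of $\mathcal A_x$ such that, for each $1\leq i\leq n_2$, some combination $\gamma^{(i)}$ of them makes $\alpha^{x-i}+\gamma^{(i)}$ sudden. Regard these vectors as additional sources at $x$. Let $w_i$ be the record of $\alpha^{x-i}+\gamma^{(i)}$, let $E_i'$ be a corresponding space in \eqref{eq:sudden}, and put $m_i=\dim(E_i'/E)\geq1$.

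Let $\iota_i$ be the linear map that fixes $\F^{s-1}$ and sends source $s$ to the true source $x-i$ plus the combination $\gamma^{(i)}$. This sum creates on the sites $>x$ the same trajectory as $\alpha^{x-i}+\gamma^{(i)}$. Hence $\iota_iE_i'$ is blocked for the true marks. Define
\[
B_0=E,\qquad B_i=B_{i-1}+\iota_iE_i',\qquad E_i''=E_i'\cap\iota_i^{-1}B_{i-1},
\]
and $j_i=\dim(B_i/B_{i-1})=\dim(E_i'/E_i'')\leq m_i$. Stop as soon as $\sum m_i\geq n_2$, so that $\dim B_i\leq2n_2$ throughout.

The space $B_{i-1}$ does not involve the true source $x-i$. Therefore $E\subset E_i''\subset\F^{s-1}$. Since $\ell_{s-1}\geq\ell_s$, \eqref{eq:sudden} gives, with the record $w_i$ in position $s$,
\[
L_s(E_i')\geq q^{n_1m_i-\ell_sj_i}L_{s-1}(E_i'').
\]
By \eqref{eq:lists}, once $D_{s-1}$, $E_i''$, $m_i$ and $j_i$ are known, the pair $(w_i,E_i')$ is described in $p+(r+\ell_s)j_i-n_1m_i+1$ symbols. Describing $\gamma^{(i)}$, $m_i$, $j_i$ and $E_i''\subset B_{i-1}$ takes $O(n_2m_i)$ symbols. By \eqref{eq:orient}, $w_i$ and the record of $\gamma^{(i)}$ determine $p-O(R)$ entries of column $x-i$. So step $i$ exceeds the number of entries it determines by at most $\ell_sj_i-n_1m_i/2$ symbols.

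The $\lceil\ell_s\rceil$ rows after $n$ save at least $\ell_s\sum j_i-O(n_4n)$. The decoder, $s$, $E$ and all the entries involving probes or additional sources take $O(n_4n)$ symbols. In total we save at least $n_1n_2/2-O(n_4n)$. This is of order $n^2/h^3$, contrary to \eqref{eq:nosave}.
\end{proof}

\subsection{The value of the blocked space cannot decrease}

For $E\subset\F^{s-1}$, let $\theta_{s,E}$ be the ratio $L_s(E)/L_{s-1}(E)$, seen as a function of the record of source $s$. We set it to $0$ if $L_{s-1}(E)=0$. It is a test, determined by $D_{s-1}$ and $E$. Put
\[
g=4r+\lceil\log^2n\rceil,\qquad\theta'_{s,E}=\theta_{s,E}\wedge q^g,\qquad
\rho_s=2\log\E_\alpha\big[\theta'_{s,V_{s-1}}(\rec(\alpha))^{1/2}\big].
\]

\begin{lemma}\label{lem:incr}
We have $\rho_s\leq(1+\epsilon)r$ for all $s$. Moreover, for all $0\leq s<s'\leq S$,
\begin{equation}\label{eq:incr}
f_{s'}-f_s\leq\sum_{s<i\leq s',\ k_i=0}\big(\rho_i-(1+3\epsilon)\dim V_{i-1}\big)+o(rn).
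\end{equation}
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1: Tails.} We use the following operation.
\begin{itemize}
\item[(O4)] Choose a decoder with $r\geq1$, an index $s$, and a subspace $E$ of $V(D)$, specified by at most $r^2$ coordinates in a basis of $V(D)$ fixed in advance. Take the slot of source $s$ and $\varphi=(\theta_{s,E}\wedge q^{2M})^{1/2}$. The cost is $r$.
\end{itemize}
By \eqref{eq:opt}, the resulting score is at most $r+\epsilon/2+\kappa r\leq(1+\epsilon)r$. With $E=V_{s-1}$, this bounds $\rho_s$. It also gives $\P_\alpha(\theta_{s,E}\geq q^b)\leq q^{r-(b\wedge2M)/2}$. We use this for $b\leq C_2M$, and Lemma~\ref{lem:tail} for larger $b$. We obtain $c_3>0$ such that
\begin{equation}\label{eq:tails}
\P_\alpha\big(\theta_{s,V_{s-1}}(\rec(\alpha))\geq q^b\big)\leq q^{-c_3b}\qquad\text{for all }b\geq4r .
\end{equation}

\noindent\textbf{Step 2: A union bound over adapted sequences.}
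The sequence $(V_i)$ is not adapted. Encode it by giving, for each $i$ with $k_i\geq1$, the integers $i$ and $k_i$ and the position of $V_i$ among the extensions of $V_{i-1}$ counted in Lemma~\ref{lem:count}, taken in a fixed order. At most $q^{2n_5r}$ codes are needed. For a fixed decoder, each code defines an adapted sequence $(E_i)$, with $E_i=E_{i-1}$ whenever the code designates no space.

Apply \eqref{eq:mart} with $b=3n_5r$ to each of the following variables, where the tests are evaluated at $\rec(\alpha_i)$:
\[
Z_i^1=\frac{n_4}2\,\mathbf 1_{\{\alpha_i\text{ is sudden for }(i,E_{i-1})\}},\qquad
Z_i^2=\frac{c_3}2\big(\log\theta_{i,E_{i-1}}-g\big)_+,\qquad
Z_i^3=\frac12\log\theta'_{i,E_{i-1}} .
\]
We sum $Z^1$ and $Z^2$ over all $i$, and $Z^3$ over those $i\in(s,s']$ for which the code has $k_i=0$. As $M=o(n_5)$, w.h.p.\ the resulting bounds hold for all small decoders, all codes and all $s,s'$. In particular they hold for $(V_i)$.

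\noindent\textbf{Step 3: The steps with $k_i\geq1$.}
By Lemma~\ref{lem:sudden}, the conditional terms in \eqref{eq:mart} for $Z^1$ sum to $O(1)$. So there are $O(n_5r/n_4)=o(r)$ sudden steps. With $E=V_i\cap\F^{i-1}$ we have $L_i(V_i)\leq q^pL_{i-1}(E)$ and $\dim V_i\leq\dim E+1$. Hence at every step
\[
f_i-f_{i-1}\leq\Phi_i(V_i)-\Phi_{i-1}(E)\leq p+\ell_i\leq4n .
\]
The sudden steps thus contribute $o(rn)$. If $k_i\geq1$ and the step is not sudden, then $f_i-f_{i-1}<n_1k_i$ by the choice of $V_{i-1}$. These steps contribute at most $n_1r=o(rn)$.

\noindent\textbf{Step 4: The steps with $k_i=0$.}
Here
\[
f_i-f_{i-1}=2Z_i^3+\frac2{c_3}Z_i^2-(1+3\epsilon)\dim V_{i-1}.
\]
By \eqref{eq:tails}, the conditional terms for $Z^2$ sum to $O(nq^{-c_3g})=o(1)$, so that $\sum Z_i^2=O(n_5r)$. Finally $\sum2Z_i^3\leq\sum\rho_i+6n_5r$. This proves \eqref{eq:incr}.
\end{proof}

\begin{lemma}\label{lem:convex}
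If $f_{s-1}\geq f_S+\epsilon^3rn/20$, then $\rho_s\leq(1+3\epsilon)\dim V_{s-1}$.
\end{lemma}

\begin{proof}
Add $m=2g$ uniform sources $\gamma_1,\dots,\gamma_m$ at bond $x_s$, and define
\[
T=q^{-r^2}\sum_{E\subset\F^{s-1}}L_{s-1}(E)\prod_{1\leq x'<x_s}\overline{\theta'_{s,E}}\big(\rec(\alpha^{x'})\big).
\]
By \eqref{eq:orient}, the arguments $\rec(\alpha^{x'})$ are disjoint sets of entries of $D$, outside $D_{s-1}$. Moreover $V(D)$ has at most $q^{r^2}$ subspaces. So $T$ is a test of $D$ and of the records of the $\gamma_i$. Let $T_l$ be its uniform average over the records of $\gamma_{l+1},\dots,\gamma_m$. Then $T_0$ is a test of $D$. By \eqref{eq:markov} and a union bound, $\log T_0\leq\log L(D)+o(rn)$. Our last operation is the following.
\begin{itemize}
\item[(O5)] Choose a decoder and indices $s$ and $l\leq m$. Add probes $\gamma_1,\dots,\gamma_{l-1}$ at the slot of source $s$. Take this slot and $\varphi=((T_l/T_{l-1})\wedge q^{2M})^{1/2}$, as a function of the record of $\gamma_l$. The cost is $m$.
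\end{itemize}

Assume that the lemma fails. By Jensen's inequality, $\E_\alpha[\theta'_{s,V_{s-1}}]\geq q^{\rho_s}\geq1$. By Lemma~\ref{lem:average}, with probability at least $1/2$ over the $\gamma_i$, all the factors in the product for $E=V_{s-1}$ are at least $(1-1/n)q^{\rho_s}$. Recall that $x_s=S-s+O(R)$. On this event,
\begin{align*}
\log T&\geq\log L_{s-1}(V_{s-1})+(1+3\epsilon)(S-s+1)\dim V_{s-1}-o(rn)\\
&\geq f_{s-1}-\epsilon nr-o(rn)\ \geq\ \log T_0+\epsilon^3rn/30 .
\end{align*}
Let $b=\min(\epsilon^3rn/(30m),2M)$. For some $l$, the event $T_l/T_{l-1}\geq q^b$ has probability at least $1/(2m)$. Hence, with probability at least $1/(4m)$ over $\gamma_1,\dots,\gamma_{l-1}$, its conditional probability is at least $1/(4m)$. By \eqref{eq:pool}, some operation (O5) gives a score at least $b-2\log(4m)$.

Now $m=O(r+\log^2n)$ and $r\leq2R$, so that $m=o(b)$. This contradicts \eqref{eq:opt}, which bounds the score by $O(m)$.
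\end{proof}

\begin{proof}[of Theorem~\ref{th:key}]
Let $s_0=S-\lfloor\epsilon^2n/10\rfloor$. For $s\geq s_0$, Lemma~\ref{lem:incr} gives $f_S-f_s\leq\epsilon^2rn/5+o(rn)$, and $\ell_s\leq\epsilon n(1+\epsilon/5)$. By \eqref{eq:ends},
\[
\dim V_s\geq\frac{1-\epsilon/5-o(1)}{1+\epsilon/5}\,r\geq(1-\epsilon/2)r .
\]
So for $i>s_0$, each term of the sum in \eqref{eq:incr} is at most $(1+\epsilon)r-(1+3\epsilon)(1-\epsilon/2)r\leq-\epsilon r$. At most $r=o(n)$ indices have $k_i\geq1$. Therefore
\[
f_{s_0}\geq f_S+\epsilon^3rn/10-o(rn).
\]
Since $f_0<f_S$, there is a largest $s<s_0$ with $f_s<f_S+\epsilon^3rn/20$. Apply \eqref{eq:incr} between $s$ and $s_0$. The term $i=s+1$ is at most $2r$, and the others are nonpositive by Lemma~\ref{lem:convex}. Hence $f_{s_0}-f_s\leq o(rn)$, a contradiction. This proves \eqref{eq:goal}, and the theorem.
\end{proof}

\section{Cutoff}\label{sec:cutoff}

\begin{theorem}\label{th:cutoff}
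For all $\varepsilon,\delta\in(0,1/2)$ and all large enough $n$,
\begin{equation}\label{eq:sharp}
\tm(n,\varepsilon)\leq\tm(\lceil(1+\delta)n\rceil,1-\varepsilon)+\delta n .
\end{equation}
Moreover, there is a set $\mathcal N\subset\mathbb N$ of density one such that for every $\varepsilon\in(0,1)$,
\[
\lim_{n\to\infty,\ n\in\mathcal N}\ \frac{\tm(n,\varepsilon)}{\tm(n,1-\varepsilon)}=1 .
\]
\end{theorem}

\begin{proof}
Let $N=\lceil(1+\delta)n\rceil$ and $t=\tm(N,1-\varepsilon)$, which is $O(n)$. Fix $\zeta>0$. By Corollary~\ref{cor:macro} and Theorem~\ref{th:key}, the law of $X_{\ii1n}(t)$ is within $o(1)$ in total variation of a law with density at most $2q^{\zeta n}$. The spectral gap of Proposition~\ref{prop:PS} gives
\[
d_n(t+\delta n)\leq o(1)+2q^{\zeta n}e^{-\lambda\delta n}.
\]
This tends to $0$ if $\zeta$ is small, which proves \eqref{eq:sharp}.

Write $b(n)=\tm(n,1-\varepsilon)$. This function is nondecreasing and of order $n$. By \eqref{eq:sharp}, for large $m$,
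\[
\sum_{n\leq m}\big(\tm(n,\varepsilon)-b(n)\big)\leq\sum_{n\leq m}\big(b(n+\lceil\delta m\rceil)-b(n)\big)+\delta m^2+O(1)\leq C\delta m^2,
\]
where $C$ does not depend on $\delta$. The left side is thus $o(m^2)$, and its terms are nonnegative. So the set of $n$ such that $\tm(n,\varepsilon)>(1+\varepsilon)b(n)$ has density zero. A diagonal extraction along $\varepsilon\to0$ gives $\mathcal N$.
\end{proof}

\begin{rem}\label{rem:all}
Inequality \eqref{eq:sharp} holds for all large sizes. It implies cutoff along the full sequence if
\[
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \frac{\tm(\lceil(1+\delta)n\rceil,1/2)}{\tm(n,1/2)}=1,
\]
for instance if $\tm(n,1/2)/n$ converges. We have not proved this property.
\end{rem}

\section{Mixing speed}\label{sec:speed}

We now show that the matrix is still far from equilibrium when a single front has crossed it. This section does not use Sections~\ref{sec:prelim}--\ref{sec:cutoff}.

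\begin{theorem}\label{th:speed}
There is $c>0$, depending only on $q$, such that $d_n((1+c)n/v)\to1$ as $n\to\infty$. In particular, for every $\varepsilon\in(0,1)$,
\[
\liminf_{n\to\infty}\frac{\tm(n,\varepsilon)}n\geq\frac{1+c}v .
\]
\end{theorem}

\begin{proof}
Let $H_z=\{u\in\F^\Z:u_x=0\text{ for }x>z\}$. Let $P_1(t)>P_2(t)>\cdots$ be the values taken by the front on $X(t)H_0\setminus\{0\}$. The variable $P_1(t)$ is dominated by a Poisson variable. Also $P_i(t)\geq1-i$, because $X(t)H_0$ projects onto the coordinates $\leq0$.

\medskip
\noindent\textbf{Step 1: Fronts driven by the same clocks separate.}
We claim that
\begin{equation}\label{eq:separate}
\sup_{t>0}\big(\E[P_1(t)]-vt\big)=\infty .
\end{equation}
Assume the contrary. Let $\Pi$ be the plane of vectors supported on $\{-1,0\}$. For nonzero $u,u'\in\Pi$, put $G(t)=\fr(X(t)u)-\fr(X(t)u')$. We have
\[
|G(t)|\leq2P_1(t)-\fr(X(t)u)-\fr(X(t)u'),
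\]
so $\E|G(t)|$ is bounded, by \eqref{eq:drift}. By the Markov property and \eqref{eq:drift}, the conditional expectation of $G(t)$ given the rings before time $s\leq t$ is within $2C_0$ of $G(s)$. Doob's maximal inequality then shows that $\sup_s|G(s)|<\infty$ almost surely. This holds for the finitely many pairs $u,u'$.

Now fix $m$. At an integer time $s$, let $z$ be the largest front in $X(s)\Pi$. This plane also contains a nonzero vector with front $<z$. With a positive probability depending only on $m$, during $[s,s+1]$ the bond $z-1$ does not ring, while the bonds $z,\dots,z+m-1$ ring once each, in this order, with nonzero marks. The two fronts then differ by more than $m$. Almost surely this happens for some $s$. As $m$ is arbitrary, we have a contradiction, and \eqref{eq:separate} follows.

\medskip
\noindent\textbf{Step 2: Some front lags behind.}
Let $u\in H_0$ have independent uniform entries on the sites $\leq0$, independent of $\omega$. Given $\omega$, the front of $X(t)u$ equals $P_i(t)$ with probability $(q-1)q^{-i}$. By \eqref{eq:drift},
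\[
\sum_{i\geq1}(q-1)q^{-i}\big(\E[P_i(t)]-vt\big)\leq C_0 .
\]
If we had $\E[P_{k+1}(t)]\geq vt-2k$ for all $k\geq1$ and $t>0$, this would contradict \eqref{eq:separate}. So there are $k\geq1$ and $t_0>0$ such that
\[
v':=\frac{\E[P_{k+1}(t_0)]+2k}{t_0}<v .
\]
Note that $v'>0$, since $P_{k+1}\geq-k$.

\medskip
\noindent\textbf{Step 3: Restarting behind the front.}
For subspaces $A,B$, let $\Delta(A,B)=\dim((A+B)/B)$. This quantity satisfies the triangle inequality and is invariant under invertible linear maps. By definition,
\[
\Delta\big(X(t_0)H_0,H_{P_{k+1}(t_0)}\big)=k .
\]
At time $t_0$, restart from $H_{P_{k+1}(t_0)}$, and repeat. After $m$ periods,
\[
\Delta\big(X(mt_0)H_0,H_{W_m}\big)\leq mk,
\]
where $W_m$ is a sum of $m$ independent copies of $P_{k+1}(t_0)$.

Let $Y$ be the inverse of the evolution between times $mt_0$ and $2mt_0$. It has the law of $X(mt_0)$. The same construction, with time reversed, gives $\Delta(YH_0,H_{W_m'})\leq mk$, with $W_m'$ distributed as $W_m$. Moreover, for every $z$,
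\[
\Delta(H_z,YH_0)-\Delta(YH_0,H_z)=z .
\]
Indeed $Y$ preserves $H_{z'}$ for some $z'<\min(z,0)$, and this space has codimension $z-z'$ in $H_z$ and $-z'$ in $YH_0$. By the triangle inequality and the law of large numbers,
\begin{align*}
\Delta\big(X(2mt_0)H_0,H_0\big)&=\Delta\big(X(mt_0)H_0,YH_0\big)\\
&\leq mk+|W_m-W_m'|+mk+W_m'\ =\ mt_0v'+o(m)
\end{align*}
in probability. The left side is the rank of the block of $X(2mt_0)$ with rows $>0$ and columns $\leq0$.

Choose $c>0$ with $(1+c)v'<v$, and $m=\lceil(1+c)n/(2vt_0)\rceil$. Let $I$ be an interval of $n$ sites with at least $\lfloor n/2\rfloor$ sites on each side of bond $0$. The square block of $X_I(2mt_0)$ with rows $\ii1{\lfloor n/2\rfloor}$ and columns $\ii{1-\lfloor n/2\rfloor}0$ has rank at most
\[
\frac{(1+c)v'}v\cdot\frac n2+o(n)
\]
w.h.p. Its kernel therefore has dimension of order $n$. Under $\pi$ this block is a uniform square matrix, whose kernel has fewer than two elements on average. Hence $d_n(2mt_0)\to1$. Since $2mt_0\geq(1+c)n/v$, the theorem follows.
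\end{proof}

\end{document}
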